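\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\sB{\mathsf B}
\def\sP{\mathsf P}
\def\sQ{\mathsf Q}
\def\sR{\mathsf R}
\def\sW{\mathsf W}
\def\cI{\mathcal I}
\def\cM{\mathcal M}
\def\cV{\mathcal V}
\def\bl{\bar\ell}
\def\bL{\bar L}

\begin{document}

\title{Hahn polynomials on polyhedra with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hahn weight of $d$ variables is considered for arbitrary complex parameters, on the lattice polyhedron where it does not vanish. Necessary and sufficient conditions are found for the Hahn polynomials to form an orthogonal basis, and for orthogonal polynomials to exist at all. An explicit basis is given whenever they exist, and the Jordan form of the Hahn operator is determined when they do not. The polyhedron is mapped onto the index set of the polynomials by an explicit bijection, triangular in the coordinates. This proves, in every dimension and for all parameters, the permutation property of height functions that Iliev and Xu established in the plane and conjectured in dimension three. The index set is also identified with the set of standard monomials of the polyhedron.
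\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se1}

Hahn polynomials of $d$ variables are associated with the weight function
\begin{equation}\label{eq:weight}
 \sW_\ell(x)=\prod_{i=1}^{d+1}\binom{\ell_i}{x_i},\qquad x\in\NN_0^{d+1},\quad |x|:=x_1+\cdots+x_{d+1}=N.
\end{equation}
If all $\ell_i$ are negative, this is a multiple of the Dirichlet multinomial distribution on a discrete simplex, and an orthogonal basis goes back to Karlin and McGregor \cite{KM}. If all $\ell_i$ are positive integers, it is a multiple of the hypergeometric distribution, and its support $V_{\ell,N}^d$ is a simplex with the corners removed. Some intermediate cases appear in \cite{IX07}.

The main theorem of Iliev and Xu \cite[Theorem 2.4]{IX20} concerns positive integers $\ell_i$ such that
\begin{equation}\label{eq:old}
 \ell_i\le N\quad\hbox{and}\quad \ell_i+\ell_j\ge N,\qquad i\ne j.
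\end{equation}
It states that the Hahn polynomials with indices in a second polyhedron $H_{\ell,N}^d$ form an orthogonal basis. The same hypothesis is made in the sequel \cite{IX22}. The difficult step is the identity $|H_{\ell,N}^d|=|V_{\ell,N}^d|$, which is obtained by a long count. For $d=2$ Iliev and Xu proved more: the heights of the columns of $H_{\ell,N}^2$ are a permutation of those of $V_{\ell,N}^2$. On the basis of computer experiments they suggested that this is also true for $d=3$, and left the question open \cite[Section 4]{IX20}.

We determine the exact range of validity of their theorem in the whole parameter space $\ell\in\CC^{d+1}$. Call an index $j\in\{1,\dots,d\}$ \emph{resonant} if
$$
 \ell_j+\cdots+\ell_{d+1}\in\{0,1,\dots,2N-2\}\quad\hbox{and}\quad(\ell_j,\dots,\ell_{d+1})\notin\NN_0^{d+2-j}.
$$
We prove that the Hahn polynomials form an orthogonal basis if and only if no index is resonant, and that orthogonal polynomials for \eqref{eq:weight} exist if and only if the index $1$ is not resonant. A resonance cannot be removed by renormalizing the polynomials, since it produces Jordan blocks in the difference operators.

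We also answer the question about heights, for all $d$, $\ell$ and $N$, in a stronger form. We write down a bijection $V_{\ell,N}^d\to H_{\ell,N}^d$ whose first $k$ components depend only on $x_1,\dots,x_k$ and determine them, for every $k$. Its proof takes about a page and replaces the count in \cite{IX20}. Finally, we show that the monomials $x^\nu$, $\nu\in H_{\ell,N}^d$, form a basis of the functions on the polyhedron. The problem of finding a monomial basis was raised in \cite[Sections 1 and 2.1]{IX20}.

Several parts of this picture have antecedents. For positive integers $\ell_i$, completeness without \eqref{eq:old} is a form of the Clebsch--Gordan decomposition. In the language of intertwining functions on the symmetric group, such bases were constructed by Scarabotti \cite{Sc}, who extended work of Dunkl \cite{Du}; for this special case of Theorem \ref{thm:main} we claim only the proof. Our raising and lowering operators are the usual generators of $\mathfrak{sl}_2$, used recently in \cite{I26} to build other bases for negative $\ell_i$, and resonance reflects the familiar reducibility of Verma modules with nonnegative integral highest weight. Standard monomials for $\ell_1=\cdots=\ell_{d+1}=1$ were found by Heged\H{u}s and R\'onyai \cite{HR}. For the associated graded ideal, Oh and Rhoades \cite{OR} found the standard monomials with respect to diagonal orders, in the more general setting of contingency tables, and Libman and Miller \cite{LM} gave generators when the $\ell_i$ are equal. Gr\"obner bases of closely related homogeneous ideals, for all monomial orders, are given in \cite{JLMO}. Theorem \ref{thm:ideal} below is a counterpart of these results for the inhomogeneous ideal, with a Gr\"obner basis built from Hahn polynomials. To our knowledge, the classification in Theorems \ref{thm:main} and \ref{thm:jordan} and the bijection in Theorem \ref{thm:shuffle} are new.

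The results are stated in Section \ref{se2}. Section \ref{se3} contains the identities that hold for all values of the parameters. Completeness and resonance are treated in Section \ref{se4}. The bijection is established in Section \ref{se5}, which does not depend on Sections \ref{se3} and \ref{se4}.

\section{Hahn polynomials on polyhedra}\label{se2}

We first define the polynomials and state the main theorem. The second subsection describes how the index set is related to the polyhedron, and the third discusses special values of the parameters.

\subsection{Orthogonal bases}
We write $(a)_k=a(a+1)\cdots(a+k-1)$ and $[a]_k=a(a-1)\cdots(a-k+1)$. As usual, $\binom ak=[a]_k/k!$ for $k\ge0$ and $\binom ak=0$ for $k<0$. For $\ell\in\CC^{d+1}$, put $\bl_i=\ell_i$ if $\ell_i\in\NN_0$, and $\bl_i=\infty$ otherwise. For $\nu\in\NN_0^d$ and $1\le j\le d+1$, let
\begin{gather*}
 L_j=\ell_j+\cdots+\ell_{d+1},\qquad \bL_j=\bl_j+\cdots+\bl_{d+1},\qquad s_j=x_j+\cdots+x_{d+1},\\
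 n_j=\nu_j+\cdots+\nu_d,\qquad m_j=L_j-2n_j,
\end{gather*}
with $n_{d+1}=0$. Thus $j$ is resonant when $\bL_j=\infty$ and $L_j\in\{0,\dots,2N-2\}$.

The support of the weight \eqref{eq:weight} is
$$
 V_{\ell,N}^d=\{x\in\NN_0^{d+1}: |x|=N,\ x_i\le\bl_i,\ 1\le i\le d+1\}.
$$
We assume that $N\in\NN_0$ and $N\le\bL_1$, which says only that this set is not empty. We regard it as a subset of $\NN_0^d$ by eliminating $x_{d+1}$. Let $\cI(V_{\ell,N}^d)\subset\CC[x_1,\dots,x_d]$ be its ideal. The quotient $\Pi_{\ell,N}^d$ is the space of all functions on $V_{\ell,N}^d$, and it carries the nondegenerate bilinear form
$$
 \la f,g\ra_{\ell,N}=\sum_{x\in V_{\ell,N}^d}f(x)g(x)\sW_\ell(x).
$$
Let $F_n\subset\Pi_{\ell,N}^d$ be the image of the polynomials of degree at most $n$, and $F_{-1}=0$. We say that \emph{orthogonal polynomials exist} if the form is nondegenerate on every $F_n$. Then $\Pi_{\ell,N}^d$ is the orthogonal direct sum of the spaces $\cV_n=F_n\cap F_{n-1}^\perp$.

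\begin{defn}
The index set $H_{\ell,N}^d$ consists of all $\nu\in\NN_0^d$ such that
\begin{equation}\label{eq:local}
 \nu_j\le\bl_j\quad\hbox{and}\quad \nu_j+2n_{j+1}\le\bL_{j+1}
\end{equation}
for $1\le j\le d$, and $|\nu|\le\min(N,\bL_1-N)$.
\end{defn}

Under \eqref{eq:old}, this is the index set of \cite{IX20}. We use a normalization of the Hahn polynomials that has no denominators. Let
\begin{equation}\label{eq:q}
 q_n(x,y;a,b)=\sum_{k=0}^n(-1)^{n-k}\binom nk[a-k]_{n-k}\,[b-n+k]_k\,[x]_k\,[y]_{n-k},
\end{equation}
and define
\begin{equation}\label{eq:P}
 \sP_\nu(x)=\prod_{j=1}^d q_{\nu_j}(x_j,\,s_{j+1}-n_{j+1};\,\ell_j,\,m_{j+1}).
\end{equation}
For $\nu\in H_{\ell,N}^d$ and $\ell\in\NN_0^{d+1}$, the polynomial $\sQ_\nu$ of \cite{IX20} is $\sP_\nu$ divided by the positive number $[N]_{|\nu|}\prod_j[m_{j+1}]_{\nu_j}$; see Remark \ref{rem:3F2}. The commuting difference operators of \cite{IX20} are
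$$
 \cM_j=\sum_{\substack{j\le i,k\le d+1\\ i\ne k}}x_k(x_i-\ell_i)(E_iE_k^{-1}-1),\qquad 1\le j\le d,
$$
where $E_if(x)=f(x+e_i)$. They act on $\Pi_{\ell,N}^d$, because a coefficient vanishes whenever its shift leads out of $V_{\ell,N}^d$.

\begin{thm}\label{thm:main}
Let $\ell\in\CC^{d+1}$ and $N\in\NN_0$, with $N\le\bL_1$.
\begin{enumerate}[\rm (i)]
\item For all $\nu,\mu\in\NN_0^d$, we have $\cM_j\sP_\nu=n_j(L_j-n_j+1)\sP_\nu$ and $\la\sP_\nu,\sP_\mu\ra_{\ell,N}=\sB_\nu\delta_{\nu,\mu}$, where
\begin{equation}\label{eq:B}
 \sB_\nu=\binom{m_1}{N-n_1}\prod_{j=1}^d\nu_j!\,[\ell_j]_{\nu_j}[m_{j+1}]_{\nu_j}(m_j+2)_{\nu_j}.
\end{equation}
\item The following statements are equivalent:
\begin{enumerate}[\rm (a)]
\item no index $j\in\{1,\dots,d\}$ is resonant;
\item $\sB_\nu\ne0$ for all $\nu\in H_{\ell,N}^d$;
\item $\{\sP_\nu:\nu\in H_{\ell,N}^d\}$ is a basis of $\Pi_{\ell,N}^d$;
\item $\cM_1,\dots,\cM_d$ are diagonalizable on $\Pi_{\ell,N}^d$.
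\end{enumerate}
\item Orthogonal polynomials exist if and only if the index $1$ is not resonant. In that case a basis of $\cV_n$ is given by
\begin{equation}\label{eq:R}
 \sR_\nu(x)=\sum_{\beta\le\nu}(-1)^{n-|\beta|}\frac{(N-n+1)_{n-|\beta|}}{(L_1-2n+2)_{n-|\beta|}}
 \prod_{i=1}^d\binom{\nu_i}{\beta_i}[\ell_i-\beta_i]_{\nu_i-\beta_i}[x_i]_{\beta_i},
\end{equation}
where $\nu\in H_{\ell,N}^d$ and $|\nu|=n$.
\end{enumerate}
\end{thm}

Part (i) is a polynomial continuation of classical formulas \cite{IX07,KM}, and we include a short direct proof. The $\sR_\nu$ are the monic Hahn polynomials; compare \cite{X15} for the simplex. They are in general not mutually orthogonal within $\cV_n$.

For the parameters that remain, we describe the obstruction exactly. Let $h_n$ be the number of $\nu\in H_{\ell,N}^d$ with $|\nu|=n$, and let $\lambda_n=n(L_1-n+1)$.

\begin{thm}\label{thm:jordan}
Suppose that the index $1$ is resonant. For every integer $p$ with
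\begin{equation}\label{eq:range}
 \max(0,L_1+1-N)\le p\le L_1/2,
\end{equation}
we have $h_p>0$, and $\cM_1$ has exactly $h_p$ Jordan blocks of size two with eigenvalue $\lambda_p$. At least one such $p$ exists. All other Jordan blocks of $\cM_1$ have size one.
\end{thm}

\subsection{The index set and the polyhedron}
The next two theorems hold for all parameters, resonant or not. For $x\in V_{\ell,N}^d$, define $\tau(x)=(\nu_1,\dots,\nu_d)$ by
\begin{equation}\label{eq:tau}
 \nu_j=\begin{cases}
 \min(x_j,\ \bL_{j+1}-2s_{j+1}-1)&\hbox{if }2s_{j+1}<\bL_{j+1},\\
 \min(\bl_j-x_j,\ 2s_{j+1}-\bL_{j+1})&\hbox{if }2s_{j+1}\ge\bL_{j+1}.
 \end{cases}
\end{equation}
Since $s_{j+1}=N-x_1-\cdots-x_j$, the number $\nu_j$ depends only on $x_1,\dots,x_j$.

\begin{thm}\label{thm:shuffle}
The map $\tau$ is a bijection from $V_{\ell,N}^d$ onto $H_{\ell,N}^d$. For every $k\le d$, two points of $V_{\ell,N}^d$ have the same first $k$ coordinates if and only if their images do.
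\end{thm}

Hence $\tau$ induces a bijection between the projections of the two sets onto the first $k$ coordinates, and maps fibers onto fibers. The case $k=d-1$ answers the question in \cite[Section 4]{IX20}.

\begin{cor}
Let $v(x_1,\dots,x_{d-1})$ and $h(\nu_1,\dots,\nu_{d-1})$ be the numbers of points of $V_{\ell,N}^d$ and $H_{\ell,N}^d$ with the given first $d-1$ coordinates. The first $d-1$ formulas in \eqref{eq:tau} define a bijection $\tau'$ from the support of $v$ onto the support of $h$, and $v=h\circ\tau'$.
\end{cor}

For instance, let $\ell=(7,6,7)$ and $N=9$. Then $\tau'$ sends $0,1,\dots,7$ to $5,3,1,0,2,4,6,7$. The values of $v$ are $5,6,7,7,6,5,4,3$, and those of $h$ are $7,7,6,6,5,5,4,3$.

Recall that the standard monomials of an ideal, for a given monomial order, are the monomials that are not leading monomials of its elements. They form a basis of the quotient, and any other monomial is congruent to a linear combination of smaller standard ones.

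\begin{thm}\label{thm:ideal}
For every monomial order with $x_1\prec\cdots\prec x_d$, the standard monomials of $\cI(V_{\ell,N}^d)$ are the $x^\nu$ with $\nu\in H_{\ell,N}^d$. In this basis of $\Pi_{\ell,N}^d$, each $\cM_j$ is triangular, with diagonal entries $n_j(L_j-n_j+1)$.
\end{thm}

Any other monomial order is covered by permuting $\ell_1,\dots,\ell_d$. An explicit Gr\"obner basis is given in Proposition \ref{prop:GB}.

\subsection{Special values of the parameters}
If $\ell\in\NN_0^{d+1}$, no index is resonant. Thus \eqref{eq:old} can be dropped, and neither the polynomials nor the index set needs to be changed. This includes the polyhedra set aside in \cite[Section 2.2]{IX20}.

More generally, suppose that $\sW_\ell$ is real and of constant sign on $V_{\ell,N}^d$, with $\ell$ real. The $\cM_j$ are then symmetric for a definite form (see Section \ref{ss3.1}), hence diagonalizable. By Theorem \ref{thm:main}, the Hahn polynomials are therefore an orthogonal basis for every such weight. If $\ell_{d+1}\notin\NN_0$, then $\tau$ is the identity, so the index set and the polyhedron coincide.

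The conditions in (ii) and (iii) are different. For $\ell=(\frac12,\frac12,\frac12)$ and $N\ge2$, the index $2$ is resonant and the index $1$ is not. Orthogonal polynomials exist and are spanned by \eqref{eq:R}, but the products \eqref{eq:P} fail to be a basis for every ordering of the coordinates.

\begin{rem}\label{rem:finite}
The sets $V_{\ell,N}^d$, $H_{\ell,N}^d$ and the map $\tau$ do not change if every $\ell_i\notin\NN_0$ is replaced by $2N+1$. This follows from the bounds $x_j+2s_{j+1}\le 2N$ and $\nu_j+2n_{j+1}\le 2N$, valid when $|x|=N$ and $|\nu|\le N$. In statements that involve only these objects, we may therefore assume that $\ell\in\NN_0^{d+1}$.
\end{rem}

\section{Difference operators and orthogonality}\label{se3}

In this section $x_1,\dots,x_{d+1}$ are independent variables, unless we say otherwise. We factor the operators $\cM_j$ in the first subsection, study a single factor of \eqref{eq:P} in the second, and prove Theorem \ref{thm:main}(i) in the third.

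\subsection{Raising and lowering operators}\label{ss3.1}
For $1\le j\le d+1$, let
$$
 U_j=\sum_{i=j}^{d+1}x_iE_i^{-1},\qquad D_j=\sum_{i=j}^{d+1}(\ell_i-x_i)E_i.
$$
We have $U_jD_j=\sum_{i,k\ge j}x_k(\ell_i-x_i+\delta_{i,k})E_iE_k^{-1}$, and the coefficients add up to $s_j(L_j-s_j+1)$. Hence
\begin{equation}\label{eq:factor}
 \cM_j=s_j(L_j-s_j+1)-U_jD_j.
\end{equation}
In the commutator of $D_j$ and $U_j$ only the terms with $i=k$ survive, and they give $D_jU_j-U_jD_j=L_j-2s_j$. Together with \eqref{eq:factor} and $U_js_j=(s_j-1)U_j$, this yields $\cM_jU_j=U_j\cM_j$.

The operator $U_j$ maps $\Pi_{\ell,k-1}^d$ to $\Pi_{\ell,k}^d$, and $D_j$ maps $\Pi_{\ell,k}^d$ to $\Pi_{\ell,k-1}^d$. Since $(x_i+1)\sW_\ell(x+e_i)=(\ell_i-x_i)\sW_\ell(x)$, we have
\begin{equation}\label{eq:adjoint}
 \la U_jf,g\ra_{\ell,k}=\la f,D_jg\ra_{\ell,k-1}.
\end{equation}
In particular, $\cM_j$ is symmetric with respect to $\la\cdot,\cdot\ra_{\ell,N}$.

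For $\alpha\in\NN_0^{d+1}$, let $[x]_\alpha=\prod_i[x_i]_{\alpha_i}$, and define a linear operator $\Lambda$ on polynomials by
$$
 \Lambda[x]_\alpha=\sum_{i=1}^{d+1}\alpha_i(\ell_i-\alpha_i+1)[x]_{\alpha-e_i}.
$$
The identities $t[t-1]_k=(t-k)[t]_k$ and
$$
 (a-t)[t+1]_k=(a-t-k)[t]_k+k(a-k+1)[t]_{k-1}
$$
show that
\begin{equation}\label{eq:UD}
 U_1[x]_\alpha=(|x|-|\alpha|)[x]_\alpha,\qquad D_1[x]_\alpha=(L_1-|x|-|\alpha|)[x]_\alpha+\Lambda[x]_\alpha.
\end{equation}
We insert this in \eqref{eq:factor} and use
\begin{equation}\label{eq:eig}
 s(L-s+1)-(s-n)(L-s+1-n)=n(L-n+1).
\end{equation}
The result is
\begin{equation}\label{eq:M1}
 \cM_1[x]_\alpha=\lambda_{|\alpha|}[x]_\alpha-(|x|-|\alpha|+1)\Lambda[x]_\alpha.
\end{equation}
In particular, on $\Pi_{\ell,N}^d$ we have
\begin{equation}\label{eq:filt}
 (\cM_1-\lambda_n)F_n\subset F_{n-1}.
\end{equation}

\subsection{Hahn polynomials of one variable}
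We abbreviate $q_n(x,y;a,b)$ to $q_n(x,y)$.

\begin{lem}\label{lem:q}
Let $a,b\in\CC$ and $n,k\in\NN_0$.
\begin{enumerate}[\rm (i)]
\item We have
\begin{align*}
 xq_n(x-1,y)+yq_n(x,y-1)&=(x+y-n)q_n(x,y),\\
 (a-x)q_n(x+1,y)+(b-y)q_n(x,y+1)&=(a+b-x-y-n)q_n(x,y).
\end{align*}
\item The polynomial $q_n(x,s-x)$ has total degree at most $n$ in $x$ and $s$, and the coefficient of $x^n$ is $(a+b-2n+2)_n$.
\item For every $s\in\ZZ$,
\begin{multline*}
 \sum_{\substack{x,y\in\NN_0\\x+y=s}}\binom ax\binom by q_n(x,y)q_k(x,y)\\
 =\delta_{n,k}\,n!\,[a]_n[b]_n(a+b-2n+2)_n\binom{a+b-2n}{s-n}.
\end{multline*}
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_i$ be the coefficient of $[x]_i[y]_{n-i}$ in \eqref{eq:q}. Then
$$
 (i+1)(a-i)c_{i+1}+(n-i)(b-n+i+1)c_i=0,\qquad 0\le i<n.
$$
This says that $\Lambda q_n=0$ for $d=1$ and $\ell=(a,b)$, so (i) follows from \eqref{eq:UD}. The coefficient in (ii) is $\sum_i\binom ni(a-n+1)_{n-i}(b-n+1)_i$, which is evaluated by the Chu--Vandermonde identity.

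For (iii), assume that $k\le n$ and denote the sum by $S_s$. If $s<n$, every product $[x]_i[y]_{n-i}$ vanishes at the points of summation, so $S_s=0$. If $s=n$, then
$$
 \binom ai\binom b{n-i}q_n(i,n-i)=(-1)^{n-i}\binom ni[a]_n[b]_n.
$$
Thus $S_n$ is $[a]_n[b]_n$ times the $n$th difference of $i\mapsto q_k(i,n-i)$. By (ii), this gives the stated value. For $s>n$, part (i) and \eqref{eq:adjoint} give
$$
 (s-n)S_s=(a+b-s+1-k)S_{s-1}.
$$
The right-hand side of (iii) satisfies the same recurrence.
\end{proof}

\begin{rem}\label{rem:3F2}
The relation with the classical Hahn polynomials is
$$
 q_n(x,s-x;a,b)=(-1)^n[a]_n[s]_n\;{}_3F_2\left(\begin{matrix}-n,\ n-a-b-1,\ -x\\-a,\ -s\end{matrix};1\right).
$$
Indeed, for $a,b<0$ and integers $s\ge n$, both sides are orthogonal polynomials of degree $n$ for the same definite weight, and they agree at $x=0$. The identity extends to all parameters because both sides are polynomials in $a,b,s$.
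\end{rem}

\subsection{Hahn polynomials of several variables}
Let $\sP_\nu^{(j)}$ be the product of the factors in \eqref{eq:P} with indices $j,\dots,d$, and let $\sP_\nu^{(d+1)}=1$. It is a polynomial in $x_j,\dots,x_{d+1}$ that depends only on the entries $\nu_j,\dots,\nu_d$ of $\nu$. Let $\gamma_j(\nu)$ be the product of the factors with indices $j,\dots,d$ in \eqref{eq:B}, without the binomial coefficient.

\begin{prop}\label{prop:tail}
For $1\le j\le d+1$, we have
\begin{equation}\label{eq:tailUD}
 U_j\sP_\nu^{(j)}=(s_j-n_j)\sP_\nu^{(j)},\qquad D_j\sP_\nu^{(j)}=(L_j-s_j-n_j)\sP_\nu^{(j)}.
\end{equation}
Moreover, for $s\in\NN_0$,
\begin{equation}\label{eq:tailnorm}
 \sum_{x_j+\cdots+x_{d+1}=s}\sP_\nu^{(j)}\sP_\mu^{(j)}\prod_{i=j}^{d+1}\binom{\ell_i}{x_i}
 =\gamma_j(\nu)\binom{m_j}{s-n_j}\prod_{i=j}^d\delta_{\nu_i,\mu_i},
\end{equation}
where the sum is over nonnegative integers.
\end{prop}

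\begin{proof}
Both statements are clear for $j=d+1$. Assume them for $j+1$, put $y=s_{j+1}-n_{j+1}$, and write $q(x_j,y)=q_{\nu_j}(x_j,y;\ell_j,m_{j+1})$. Then $\sP_\nu^{(j)}=q(x_j,y)\sP_\nu^{(j+1)}$ and $L_{j+1}-s_{j+1}-n_{j+1}=m_{j+1}-y$. Therefore
\begin{align*}
 U_j\sP_\nu^{(j)}&=\big(x_jq(x_j-1,y)+yq(x_j,y-1)\big)\sP_\nu^{(j+1)},\\
 D_j\sP_\nu^{(j)}&=\big((\ell_j-x_j)q(x_j+1,y)+(m_{j+1}-y)q(x_j,y+1)\big)\sP_\nu^{(j+1)},
\end{align*}
and \eqref{eq:tailUD} follows from Lemma \ref{lem:q}(i).

In \eqref{eq:tailnorm}, sum first with $x_j$ fixed. The result vanishes unless $\nu_i=\mu_i$ for all $i>j$, and in that case the inner sum produces $\gamma_{j+1}(\nu)\binom{m_{j+1}}y$, which is zero for $y<0$. What remains is the sum in Lemma \ref{lem:q}(iii), with $a=\ell_j$, $b=m_{j+1}$ and $x_j+y=s-n_{j+1}$. Since $\ell_j+m_{j+1}-2\nu_j=m_j$, we obtain \eqref{eq:tailnorm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
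The orthogonality is \eqref{eq:tailnorm} with $j=1$. By \eqref{eq:factor}, \eqref{eq:eig} and \eqref{eq:tailUD}, the polynomial $\sP_\nu^{(j)}$ is an eigenfunction of $\cM_j$ with eigenvalue $n_j(L_j-n_j+1)$. The other factors of $\sP_\nu$ depend on $x_j,\dots,x_{d+1}$ only through $s_j$, so they commute with $\cM_j$.
\end{proof}

\section{Completeness and resonance}\label{se4}

We now eliminate $x_{d+1}$, so that $s_j=N-x_1-\cdots-x_{j-1}$. We use the identity $|H_{\ell,N}^d|=|V_{\ell,N}^d|$, which is part of Theorem \ref{thm:shuffle} and is proved in Section \ref{se5}.

\subsection{The ideal of the polyhedron}
Fix a monomial order with $x_1\prec\cdots\prec x_d$. By Lemma \ref{lem:q}(ii), the $i$th factor of \eqref{eq:P} is a polynomial of degree at most $\nu_i$ in $x_1,\dots,x_i$, in which $x_i^{\nu_i}$ has the coefficient $(m_i+2)_{\nu_i}$. All its other monomials are smaller than $x_i^{\nu_i}$. Hence
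\begin{equation}\label{eq:lead}
 \sP_\nu^{(j)}=\prod_{i=j}^d(m_i+2)_{\nu_i}\,x_i^{\nu_i}+\hbox{smaller monomials}.
\end{equation}

\begin{prop}\label{prop:GB}
Let $\ell\in\NN_0^{d+1}$. The standard monomials of $\cI(V_{\ell,N}^d)$ are the $x^\nu$ with $\nu\in H_{\ell,N}^d$, and the following polynomials form a Gr\"obner basis:
\begin{enumerate}[\rm (1)]
\item $[x_j]_{\ell_j+1}$, for $1\le j\le d$;
\item $[s_{j+1}-n_{j+1}]_{m_{j+1}+1}\,\sP_\nu^{(j+1)}$, for $1\le j\le d$ and all $(\nu_{j+1},\dots,\nu_d)$ that satisfy \eqref{eq:local} for the indices $j+1,\dots,d$;
\item $\sP_\nu$, for all $\nu$ that satisfy \eqref{eq:local} for all indices and have $|\nu|=\min(N,L_1-N)+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Condition \eqref{eq:local} for the index $i$ reads $\nu_i\le\min(\ell_i,m_{i+1})$, and it implies $m_i=\ell_i+m_{i+1}-2\nu_i\ge0$. Also $m_{d+1}=\ell_{d+1}\ge0$. So the coefficients in \eqref{eq:lead} are positive in the cases (2) and (3). Up to constants, the three families have the leading monomials
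\begin{equation}\label{eq:three}
 x_j^{\ell_j+1},\qquad x_j^{m_{j+1}+1}x_{j+1}^{\nu_{j+1}}\cdots x_d^{\nu_d},\qquad x^\nu.
\end{equation}

We check that they vanish at every $x\in V_{\ell,N}^d$. This is clear for (1). In (2), the first factor vanishes if $0\le s_{j+1}-n_{j+1}\le m_{j+1}$. Otherwise, apply \eqref{eq:tailnorm} with $j+1$ in place of $j$, $\mu=\nu$ and $s=s_{j+1}$. Its right-hand side is zero and its terms are nonnegative, so $\sP_\nu^{(j+1)}(x)=0$. In (3), either $N-n_1<0$ or $N-n_1>m_1$. Thus $\sB_\nu=0$, and $\sP_\nu$ vanishes on $V_{\ell,N}^d$ because the weight is positive.

Now let $\nu\notin H_{\ell,N}^d$. If \eqref{eq:local} fails for some index, let $j$ be the largest one. Then $x^\nu$ is divisible by a monomial of the first or second kind in \eqref{eq:three}. If \eqref{eq:local} holds for all indices, then $|\nu|>\min(N,L_1-N)$. Decreasing the entries of $\nu$ preserves \eqref{eq:local}, so $x^\nu$ is divisible by a monomial of the third kind. Hence all standard monomials have exponents in $H_{\ell,N}^d$. Their number is $|V_{\ell,N}^d|=|H_{\ell,N}^d|$, so they exhaust this set, and the monomials \eqref{eq:three} generate the initial ideal.
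\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
The first statement follows from Proposition \ref{prop:GB} and Remark \ref{rem:finite}. For the second, let $\cM_j$ act on $\CC[x_1,\dots,x_d]$. If all $\ell_i$ are negative, the coefficients in \eqref{eq:lead} are nonzero for every $\nu\in\NN_0^d$. The $\sP_\nu$ are then eigenfunctions with leading monomials $x^\nu$, and consequently
$$
 \cM_jx^\nu=n_j(L_j-n_j+1)x^\nu+\hbox{smaller monomials}.
$$
The coefficients of $\cM_jx^\nu$ are polynomials in $\ell$, so this holds for all $\ell\in\CC^{d+1}$. It remains to reduce the smaller monomials modulo the ideal.
\end{proof}

Taking an order that refines the degree, we see that the $x^\nu$ with $\nu\in H_{\ell,N}^d$ and $|\nu|\le n$ form a basis of $F_n$. In particular,
\begin{equation}\label{eq:dim}
 \dim F_n/F_{n-1}=h_n,\qquad F_n=\Pi_{\ell,N}^d\quad\hbox{for }n\ge\min(N,\bL_1-N).
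\end{equation}

\subsection{Resonant parameters}

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
We have $\lambda_p=\lambda_{p'}$ if and only if $p=p'$ or $p+p'=L_1+1$. The coincidences with $0\le p<p'\le N$ therefore correspond to the integers $p$ in \eqref{eq:range}. The lower bound in \eqref{eq:range} is one of them, since $0\le L_1\le2N-2$.

By \eqref{eq:filt} and \eqref{eq:dim}, an eigenvalue that occurs only once among $\lambda_0,\dots,\lambda_N$ has only blocks of size one. Let $p<p'$ be a coincidence, let $\lambda=\lambda_p$, and let $G$ be the generalized eigenspace of $\lambda$. The filtration $G\cap F_n$ can increase only at $n=p$ and $n=p'$. Thus $\cM_1-\lambda$ maps $G$ into $G\cap F_p$, which has dimension $h_p$, and annihilates that space. So the blocks have size at most two, and at most $h_p$ of them have size two.

For the opposite inequality, write $T_k=\Pi_{\ell,k}^d$, $T_{-1}=0$, $U=U_1$ and $D=D_1$. Choose $i$ with $\bl_i=\infty$. If $0\ne f\in T_{k-1}$ and $y$ is a point of its support with $y_i$ maximal, then
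$$
 (Uf)(y+e_i)=(y_i+1)f(y)\ne0.
$$
Hence $U:T_{k-1}\to T_k$ is injective, and its adjoint $D:T_k\to T_{k-1}$ is surjective. The kernel $K$ of $D$ on $T_p$ thus has dimension
$$
 |V_{\ell,p}^d|-|V_{\ell,p-1}^d|=|H_{\ell,p}^d|-|H_{\ell,p-1}^d|=h_p,
$$
where the last step uses $\bL_1=\infty$ and $p\le N$.

Let $f\in K$. By \eqref{eq:factor}, $\cM_1f=\lambda f$. On $T_{p'}$ we have $\cM_1-\lambda=-UD$, and the image of this operator is $U(T_{p'-1})$, which contains $U^{p'-p}f$. Since $\cM_1$ commutes with $U$, the function $U^{N-p}f\in T_N$ lies both in the kernel and in the image of $\cM_1-\lambda$. The space $U^{N-p}K$ has dimension $h_p$, so there are at least $h_p$ blocks of size two.

Finally, the map $x\mapsto x+e_i$ shows that $|V_{\ell,p}^d|-|V_{\ell,p-1}^d|$ is the number of points of $V_{\ell,p}^d$ with $x_i=0$. Hence $h_p>0$ if $p\le A:=\sum_{k\ne i}\bl_k$. If $A$ is finite, then $\ell_i=L_1-A$ is an integer outside $\NN_0$, so that $p\le L_1<A$. This completes the proof.
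\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Assume (a), and let $\nu\in H_{\ell,N}^d$. Put $\nu_0=N-n_1$ and $\nu_{d+1}=0$. The factors $[\ell_j]_{\nu_j}$ in \eqref{eq:B} are nonzero because $\nu_j\le\bl_j$. Apart from factorials, the other factors can be grouped as
$$
 \prod_{j=1}^{d+1}b_j,\qquad b_j=[m_j]_{\nu_{j-1}}(m_j+2)_{\nu_j}.
$$
If $\bL_j<\infty$, the inequalities defining $H_{\ell,N}^d$ give $m_j\ge\nu_{j-1}$, so $b_j>0$. Suppose that $\bL_j=\infty$. The number $b_j$ is a product of factors $L_j-c$, with integers $c$ in the ranges
$$
 2n_j\le c\le2n_j+\nu_{j-1}-1\qquad\hbox{and}\qquad 2n_j-\nu_j-1\le c\le2n_j-2.
$$
Since $\nu_j\le n_j$ and $n_j+\nu_{j-1}\le N$, each range is empty or contained in $[0,2N-2]$. Hence $b_j\ne0$: for $j\le d$ because $j$ is not resonant, and for $j=d+1$ because $\ell_{d+1}\notin\NN_0$. This proves (b).

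If (b) holds, the $\sP_\nu$ with $\nu\in H_{\ell,N}^d$ are linearly independent by (i). There are $|V_{\ell,N}^d|$ of them, which gives (c). By (i) again, (c) implies (d).

Finally, suppose that $j$ is resonant. The functions supported on $x_1=\cdots=x_{j-1}=0$ form a subspace invariant under $\cM_j$. On it, $\cM_j$ is the operator $\cM_1$ for the parameters $(\ell_j,\dots,\ell_{d+1})$ and $N$, which is not diagonalizable by Theorem \ref{thm:jordan}. So (d) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Suppose that orthogonal polynomials exist. The operator $\cM_1$ is symmetric and preserves every $F_n$, so it preserves $\cV_n$, and by \eqref{eq:filt} it acts there as $\lambda_n$. It is therefore diagonalizable, and the index $1$ is not resonant by Theorem \ref{thm:jordan}.

Conversely, suppose that the index $1$ is not resonant. Then the numbers $\lambda_n$ with $0\le n\le\min(N,\bL_1-N)$ are distinct. Indeed, a coincidence requires $n+n'=L_1+1$ with $n\ne n'$. If $\bL_1<\infty$, this contradicts $n,n'\le L_1/2$, and if $\bL_1=\infty$, it gives $L_1\in\{0,\dots,2N-2\}$. By \eqref{eq:filt} and \eqref{eq:dim}, $\cM_1$ is diagonalizable, and $F_n$ is the sum of the eigenspaces of $\lambda_0,\dots,\lambda_n$ for $n$ in this range. The eigenspaces are mutually orthogonal and span $\Pi_{\ell,N}^d$, so the form is nondegenerate on each of them. Thus orthogonal polynomials exist, and $\cV_n$ is the eigenspace of $\lambda_n$.

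Let $\nu\in H_{\ell,N}^d$ and $|\nu|=n$. We have $\lambda_n-\lambda_{n-k}=k(L_1-2n+1+k)$, so the denominators in \eqref{eq:R} are nonzero. Expanding the powers of $\Lambda$ gives
$$
 \sR_\nu=\sum_{k=0}^nc_k\Lambda^k[x]_{(\nu,0)},\qquad c_k=\frac{(-1)^k(N-n+1)_k}{k!\,(L_1-2n+2)_k}.
$$
Since $(\lambda_n-\lambda_{n-k})c_k=-(N-n+k)c_{k-1}$, equation \eqref{eq:M1} shows that $\cM_1\sR_\nu=\lambda_n\sR_\nu$. Hence $\sR_\nu\in\cV_n$. Moreover, $\sR_\nu-x^\nu\in F_{n-1}$, and these $x^\nu$ form a basis of $F_n/F_{n-1}$. So the $\sR_\nu$ form a basis of $\cV_n$.
\end{proof}

\section{Lattice points in polyhedra}\label{se5}

It remains to prove Theorem \ref{thm:shuffle}. We show that each slice $x_1=\mathrm{const}$ of the polyhedron is a polyhedron of the same kind, whose index set is a slice $\nu_1=\mathrm{const}$ of $H_{\ell,N}^d$. The slices are matched by the following lemma, which was suggested by the comparison of heights for $d=2$ in \cite[Section 4]{IX20}.

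\begin{lem}\label{lem:rank}
Let $a,L,N\in\NN_0$ with $N\le a+L$, and let
$$
 I=\{s\in\ZZ:\max(0,N-a)\le s\le\min(N,L)\}.
$$
For $s\in I$, put
$$
 t(s)=\begin{cases}\min(N-s,\ L-2s-1)&\hbox{if }2s<L,\\ \min(a-N+s,\ 2s-L)&\hbox{if }2s\ge L.\end{cases}
$$
Then $t$ is a bijection from $I$ onto $\{0,1,\dots,\min(a,L,N,a+L-N)\}$, and $t=t(s)$ satisfies
\begin{equation}\label{eq:match}
 \min\Big(N-t,\ a+L-N-t,\ \Big\lfloor\frac{L-t}2\Big\rfloor\Big)=\min(s,L-s).
\end{equation}
\end{lem}

\begin{proof}
Order the integers by increasing distance from $L/2$, placing the smaller one first in case of a tie. Let $s\in I$. If $2s<L$, the integers that precede $s$ are $s+1,\dots,L-s-1$, and those in $I$ are the ones not exceeding $N$. If $2s\ge L$, they are $L-s,\dots,s-1$, and those in $I$ are the ones not less than $N-a$. In both cases $t(s)$ is the number of elements of $I$ that precede $s$. Since $|I|-1=\min(a,L,N,a+L-N)$, the first statement follows.

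Let $2s<L$. The definition of $t$ gives $N-t\ge s$ and $\lfloor(L-t)/2\rfloor\ge s$, with equality in at least one of them. Moreover,
$$
 a+L-N-t\ge a-N+2s+1>s,
$$
because $s\ge N-a$. This proves \eqref{eq:match} in this case.

Let $2s\ge L$. Now $a+L-N-t\ge L-s$ and $\lfloor(L-t)/2\rfloor\ge L-s$, with equality in at least one of them. Moreover, $N-t\ge N-2s+L\ge L-s$, because $s\le N$. This proves \eqref{eq:match} in the second case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shuffle}]
By Remark \ref{rem:finite}, we may assume that $\ell\in\NN_0^{d+1}$. We use induction on $d$, starting from $d=0$, where both sets consist of one point.

Let $d\ge1$, and put $a=\ell_1$, $L=L_2$ and $\ell'=(\ell_2,\dots,\ell_{d+1})$. The first coordinate of a point of $V_{\ell,N}^d$ takes exactly the values $x_1=N-s$ with $s\in I$, and the slice over $x_1$ is $V_{\ell',s}^{d-1}$. On this slice, \eqref{eq:tau} gives $\nu_1=t(s)$, while the formulas for $\nu_2,\dots,\nu_d$ are those of the map $\tau$ for the parameters $\ell'$ and $s$.

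Let $K$ be the set of all $\nu'=(\nu_2,\dots,\nu_d)\in\NN_0^{d-1}$ that satisfy \eqref{eq:local} for $2\le j\le d$. By definition,
$$
 H_{\ell',s}^{d-1}=\{\nu'\in K:|\nu'|\le\min(s,L-s)\}.
$$
On the other hand, the slice of $H_{\ell,N}^d$ over $\nu_1=t$ is empty for $t>a$, and for $0\le t\le a$ it equals
$$
 \Big\{\nu'\in K:|\nu'|\le\min\Big(N-t,\ a+L-N-t,\ \Big\lfloor\frac{L-t}2\Big\rfloor\Big)\Big\}.
$$
Since $0\in K$, it is nonempty exactly when $0\le t\le\min(a,L,N,a+L-N)$.

By Lemma \ref{lem:rank}, the map $x_1\mapsto t(N-x_1)$ is a bijection between the first coordinates that occur in the two sets, and the slice of $H_{\ell,N}^d$ over $t(s)$ is $H_{\ell',s}^{d-1}$. By the induction hypothesis, $\tau$ maps $V_{\ell',s}^{d-1}$ bijectively onto this slice, and two of its points agree in $x_2,\dots,x_k$ if and only if their images agree in $\nu_2,\dots,\nu_k$. Both assertions of the theorem follow.
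\end{proof}

\end{document}
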